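\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dn}{{\downarrow}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Entropy and amenability of quasi-lattice ordered groups]{An entropy criterion for the amenability of quasi-lattice ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-lattice ordered group is usually shown to be amenable by finding a controlled map into an amenable group. We give an intrinsic criterion which needs no such map. We attach an entropy to each Garside family, finite or infinite, in the positive cone. When the entropy is zero, amenability and nuclearity are both decided by the parabolic subgroups which carry the bounded ideals. It follows that free products of amenable quasi-lattice ordered groups are amenable, that a graph product is amenable exactly when the products over its finite cliques are, and that distributive orders of finite dimension have nuclear $C^*$-algebras. We also prove an extension theorem for arbitrary homomorphisms which preserve least upper bounds.
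\end{abstract}

\maketitle

\section{Introduction}

Nica associated two $C^*$-algebras to a quasi-lattice ordered group $(G,P)$, and called $(G,P)$ amenable when they coincide \cite{Nica}. This often happens when $G$ is far from amenable, and the basic problem of the theory is to recognise when it does.

The main tool has been the controlled map of Laca and Raeburn \cite{LR}. This is a homomorphism into an amenable quasi-lattice ordered group which respects the order in a strong sense, and the underlying group of the target has to be amenable. Controlled maps were used for free products of amenable groups in \cite{LR} and for their graph products in \cite{CL}. An Huef, Raeburn and Tolich allowed the map to have a kernel, and so obtained the amenability of certain HNN extensions \cite{HRT}. Their axioms were weakened in \cite{HNSY}, where nuclearity is also treated; see \cite{Li,ChenLi,DL} for further applications and \cite{RW} for a groupoid counterpart. In the opposite direction, an Artin monoid which is not right-angled is not amenable \cite{CL,LL}.

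A controlled map has to be supplied from outside, and it does not say which feature of the order is responsible for amenability. Nor is it well suited to permanence questions. If we know only that $(G_1,P_1)$ and $(G_2,P_2)$ are amenable, then we have no amenable group into which to map their free product.

Here we replace the map by a counting condition inside $P$. A Garside family $S$ determines a way of moving upwards through each directed subset of $P$. We count how many starting points can still be told apart after $n$ moves, and we call the exponential growth rate of this number the entropy of $S$. Our main result is Theorem~\ref{thm-entropy}. It says that if the entropy is zero, and the ideals reached in finitely many moves lie in cosets of parabolic subgroups $H$, then $(G,P)$ is amenable if and only if every $(H,H\cap P)$ is. The same holds for nuclearity. The HNN extensions of \cite{HRT} are examples in which the count grows linearly. For finite $S$ no subgroups are needed: $C^*(G,P)$ is nuclear as soon as the number of divisors of an element is subexponential in its length (Corollary~\ref{cor-finite}). Distributive orders of finite dimension have nuclear algebras too (Corollary~\ref{cor-distributive}), and Thompson's group shows that the dimension has to be finite.

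Theorem~\ref{thm-entropy} rests on a relative Reiter condition, which we study in Theorem~\ref{thm-control}. The parabolic subgroups are not assumed to have nuclear or exact algebras, so we cannot appeal to the permanence properties of amenable groupoids. Instead we approximate each directed set from below by directed sets which live in single cosets. Relative to the trivial subgroup, our condition is equivalent to nuclearity (Corollary~\ref{cor-nuclear}).

In Theorem~\ref{thm-extension} we return to controlled maps. We show that the axioms on minimal elements in \cite{HRT}, and their replacements in \cite{HNSY}, can be dropped altogether. Moreover, the target need only have a nuclear $C^*$-algebra, and the conclusion becomes an equivalence. Finally, we apply the entropy criterion to amalgamated free products (Theorem~\ref{thm-amalgam}) and to graph products of arbitrary quasi-lattice ordered groups (Corollary~\ref{cor-graph}). We do not claim that entropy zero is necessary for amenability, and we do not address whether amenability implies nuclearity (see the introduction of \cite{DL}).

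Several of our ingredients come from elsewhere. Garside families are due to Dehornoy and his coauthors \cite{Garside}, and Li has used them to describe the groupoids and ideals of semigroup algebras \cite{LiGarside}. Approximately equivariant measures on coset spaces are familiar from the study of exact groups \cite{Ozawa}, and averaging over interlaced finite sets is familiar from boundary amenability \cite{Kaimanovich}. Subexponential growth of a groupoid is known to imply its amenability \cite{AB}, but the groupoids here typically grow exponentially, as they already do for the free monoid.

\section{Preliminaries}

All our groups are countable. A submonoid $P$ of a group $G$ with $P\cap P^{-1}=\{e\}$ gives a left-invariant partial order, in which $x\leq y$ means $x^{-1}y\in P$. Following \cite{Nica}, the pair $(G,P)$ is \emph{quasi-lattice ordered} if each finite subset of $G$ which has an upper bound in $P$ has a least upper bound in $P$. By translating, we see that any $x,y\in G$ which have an upper bound in $G$ have a least upper bound in $G$. We denote it by $x\vee y$, and write $x\vee y<\infty$ to say that it exists. Then $g(x\vee y)=gx\vee gy$.

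A \emph{covariant representation} of $P$ is a monoid homomorphism $W$ into the isometries on a Hilbert space such that
\[
W_p^*W_q=\begin{cases}W_{p^{-1}(p\vee q)}W^*_{q^{-1}(p\vee q)}&\text{if $p\vee q<\infty$}\\ 0&\text{otherwise.}\end{cases}
\]
The universal one $w$ generates $C^*(G,P)$, in which the $w_pw_q^*$ span a dense subalgebra. The Toeplitz representation on $\ell^2(P)$ is given by $T_p\epsilon_q=\epsilon_{pq}$ and generates $C_r^*(G,P)$. The pair $(G,P)$ is \emph{amenable} if $w_p\mapsto T_p$ gives an isomorphism of $C^*(G,P)$ onto $C^*_r(G,P)$.

For $X\subseteq G$ we write $\dn X=\{y:y\leq x\text{ for some }x\in X\}$. An \emph{ideal} is a nonempty directed set $\xi\subseteq G$ with $\dn\xi=\xi$. The ideals form a $G$-invariant Borel subset $\Omega$ of $\{0,1\}^G$, and we put $\Omega_x=\{\xi\in\Omega:x\in\xi\}$. The map $\xi\mapsto\xi\cap P$ identifies $\Omega_e$ with Nica's spectrum. The reduction to $\Omega_e$ of the action of $G$ is the \emph{Wiener--Hopf groupoid}, which we view as $\{(\xi,x):\xi\in\Omega_e,\ x\in\xi\}$. We will use the following theorem of Li \cite[Theorem~5.6.44]{CELY}:
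\begin{equation}\label{eq-Li}
\parbox{0.85\textwidth}{if $C^*(G,P)$ is nuclear, then the Wiener--Hopf groupoid is amenable and $(G,P)$ is amenable.}
\end{equation}

To treat amenability and nuclearity together, we allow coefficients in a unital $C^*$-algebra $B$. A \emph{polynomial over $P$} is a formal finite sum
\[
a=\sum_{p,q\in P}w_pw_q^*\otimes b_{p,q}\quad\text{with $b_{p,q}\in B$.}
\]
We write $\|a\|_{\max}$ for its norm in $C^*(G,P)\otimes_{\max}B$, and $\|a\|_r$ for the norm of its image in $C_r^*(G,P)\otimes_{\min}B$. We say that $(G,P)$ is \emph{$B$-amenable} if $\|a\|_{\max}=\|a\|_r$ for every polynomial $a$. Thus amenability is $\C$-amenability. In view of \eqref{eq-Li}, $C^*(G,P)$ is nuclear if and only if $(G,P)$ is $B$-amenable for every $B$.

A \emph{system} $(E,U,\rho)$ on a Hilbert space $\calH$ consists of a spectral measure $E$ on $\Omega$, a unitary representation $U$ of $G$ with $U_gE(Y)U_g^*=E(gY)$, and a unital representation $\rho$ of $B$ which commutes with $E$ and $U$. We write $E_x=E(\Omega_x)$, $E(\varphi)=\int\varphi\,dE$, and
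\[
\hat a=\sum_{p,q}U_pE_eU_q^*\rho(b_{p,q})=\sum_{p,q}E_pU_{pq^{-1}}\rho(b_{p,q}).
\]
For example, represent $B$ faithfully on $\calH_B$. The \emph{regular system} acts on $\ell^2(G)\otimes\calH_B$, with $U$ the left-regular representation and $E(Y)$ the projection onto $\ell^2(\{z:\dn z\in Y\})\otimes\calH_B$. In this system $\|\hat a\|=\|a\|_r$.

The next lemma is a form of the standard dilation theorem (compare \cite{Abadie,Li}). We include a short proof.

\begin{lemma}\label{lem-dilation}
For each polynomial $a$, the norm $\|a\|_{\max}$ is the supremum of $\|\hat a\|$ over all systems.
\end{lemma}

\begin{proof}
In a system, the restrictions of the $U_p$ to $E_e\calH$ form a covariant representation which commutes with $\rho$. So $\|\hat a\|\leq\|a\|_{\max}$.

Conversely, let $W$ be a covariant representation on $\calH_0$ which commutes with a unital representation $\rho_0$ of $B$. For $x,y\in G$ put
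\[
K(x,y)=W_{x^{-1}(x\vee y)}W^*_{y^{-1}(x\vee y)}
\]
if $x\vee y<\infty$, and $K(x,y)=0$ otherwise. Covariance gives
\[
K(x,y)K(y,z)=K(x,y)K(x,y)^*K(x,z);
\]
indeed, both sides are $W_{x^{-1}t}W^*_{z^{-1}t}$ if $t=x\vee y\vee z$ exists, and both vanish if it does not. Over a finite subset of $G$, the self-adjoint matrix $K$ therefore satisfies $K^2=NK$, where $N\geq1$ is the diagonal matrix with entries $\sum_yK(x,y)K(x,y)^*$. Taking adjoints shows that $N$ commutes with $K$, and so $K=N^{-1}K^2\geq0$.

Hence there are a Hilbert space $\calH$ and isometries $J_x:\calH_0\to\calH$ whose ranges span a dense subspace and which satisfy $J_x^*J_y=K(x,y)$. The formulas $U_gJ_x=J_{gx}$ and $\rho(b)J_x=J_x\rho_0(b)$ define commuting representations of $G$ and $B$. If $x\leq z$, then $J_x^*J_z=W_{x^{-1}z}$ is isometric, and so $J_z=J_xW_{x^{-1}z}$. It follows that the projections $E_x=J_xJ_x^*$ satisfy $E_xE_y=E_{x\vee y}$ if $x\vee y<\infty$, and $E_xE_y=0$ otherwise. Their supremum is $1$. Since $G$ is countable, their joint spectral measure $E$ on $\{0,1\}^G$ is concentrated on $\Omega$. Now $(E,U,\rho)$ is a system in which $U_pE_eU_q^*=J_eW_pW_q^*J_e^*$, and hence $\|\hat a\|=\|\sum W_pW_q^*\rho_0(b_{p,q})\|$.
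\end{proof}

\section{Parabolic subgroups and amenability}

Let $(G,P)$ be quasi-lattice ordered. We call a subgroup $H$ of $G$ \emph{parabolic} if $A=H\cap P$ has the following two properties:
\begin{enumerate}
\item if $p\in P$ and $p\leq q\in A$, then $p\in A$;
\item if $p,q\in A$ and $p\vee q<\infty$, then $p\vee q\in A$.
\end{enumerate}
Then $(H,A)$ is quasi-lattice ordered. By (1), each coset $c\in G/H$ is \emph{convex}: if $x\leq y\leq z$ and $x,z\in c$, then $y\in c$.

An ideal $\eta$ \emph{lies in} the coset $c$ if $\eta=\dn(\eta\cap c)$. The set $\Omega^c$ of such ideals is Borel, and $g\Omega^c=\Omega^{gc}$. By convexity, the sets $\Omega^c$ for distinct cosets of $H$ are disjoint. For a countable family $\calF$ of parabolic subgroups, we write $\Omega^\calF$ for the set of ideals which lie in a coset of some member of $\calF$. If $\calF$ consists of the trivial subgroup, then $\Omega^\calF$ is the set of principal ideals.

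We say that a family $\{m^\xi:\xi\in\Omega_e\}$ of discrete probability measures on $\Omega$ is \emph{Borel} if $m^\xi=\sum_{i\in\N}c_i(\xi)\delta_{\phi_i(\xi)}$ for some Borel maps $c_i:\Omega_e\to[0,1]$ and $\phi_i:\Omega_e\to\Omega$.

\begin{defn}\label{defn-control}
The pair $(G,P)$ is \emph{controlled by $\calF$} if there is a sequence of Borel families $\{m_n^\xi:\xi\in\Omega_e\}$ such that:
\begin{enumerate}
\item $m_n^\xi$ is concentrated on $\{\eta\in\Omega^\calF:e\in\eta\subseteq\xi\}$;
\item $\|m_n^\xi-p\cdot m_n^{p^{-1}\xi}\|_1\to0$ for all $p\in P$ and $\xi\in\Omega_p$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm-control}
Let $(G,P)$ be a quasi-lattice ordered group which is controlled by a countable family $\calF$ of parabolic subgroups, and let $B$ be a unital $C^*$-algebra. Then $(G,P)$ is $B$-amenable if and only if $(H,H\cap P)$ is $B$-amenable for every $H\in\calF$.
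\end{thm}

One direction holds for every parabolic subgroup. For $B=\C$ it is closely related to the functoriality results of \cite{LL}.

\begin{lemma}\label{lem-subgroup}
If $(G,P)$ is $B$-amenable and $H$ is parabolic, then $(H,H\cap P)$ is $B$-amenable.
\end{lemma}

\begin{proof}
Let $a$ be a polynomial over $A=H\cap P$, and let $a'$ be the same sum viewed as a polynomial over $P$. It suffices to show that $\|a\|_{\max}\leq\|a'\|_{\max}$ and $\|a'\|_r\leq\|a\|_r$.

Let $(E,U,\rho)$ be a system for $(H,A)$ on $\calH$. Let $U'$ be the induced representation of $G$. It acts by left translation on the functions $f:G\to\calH$ which satisfy $f(gh)=U_h^*f(g)$ for $h\in H$ and are square-summable over $G/H$. If $\eta$ is an ideal of $H$, then $\dn\eta$ is an ideal of $G$ whose intersection with $H$ is $\eta$. Define
\[
(E'(Y)f)(g)=E(\{\eta:g\cdot\dn\eta\in Y\})f(g)\quad\text{and}\quad(\rho'(b)f)(g)=\rho(b)f(g).
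\]
This gives a system for $(G,P)$. The functions supported on $H$ form a copy of $\calH$ on which $E'_e$ and the $U'_h$ for $h\in H$ act as $E_e$ and $U_h$. So Lemma~\ref{lem-dilation} gives the first inequality.

For the second, fix $z\in G$ and put $Y=H\cap\dn z$, so that $Hz\cap P=\{x^{-1}z:x\in Y\}$. If $u,v\in Y$ have a lower bound in $H$, then $u\vee v\in Y$ because $H$ is parabolic. Hence having a common upper bound in $Y$ is an equivalence relation on $Y$, and its classes are ideals of $H$. As $Hz$ varies, this decomposes $\ell^2(P)$ as a direct sum of spaces $\ell^2(\eta)$, where $\eta$ is an ideal of $H$. For $p,q\in A$, the operator $T_pT_q^*$ acts on $\ell^2(\eta)$ by
\begin{equation}\label{eq-orbit}
\epsilon_x\mapsto 1_\eta(xq)\,\epsilon_{xqp^{-1}}.
\end{equation}
If $\eta$ has a largest element $h$, then $x\mapsto x^{-1}h$ carries \eqref{eq-orbit} into the Toeplitz representation of $A$. In general, let $\Phi\subseteq\eta$ be finite. Choose $h\in\eta$ above $\Phi$ and above all those $xq\in\eta$ for which $x\in\Phi$ and $q$ occurs in $a$. Replacing $\eta$ by $H\cap\dn h$ does not change the action of $a'$ on $\ell^2(\Phi)\otimes\calH_B$. Thus $\|a'\|_r\leq\|a\|_r$.
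\end{proof}

For the other direction we start with systems which live on $\Omega^\calF$.

\begin{prop}\label{prop-cosets}
Suppose that $(H,H\cap P)$ is $B$-amenable for every $H\in\calF$, and that $(E,U,\rho)$ is a system for $(G,P)$ with $E(\Omega^\calF)=1$. Then $\|\hat a\|\leq\|a\|_r$ for every polynomial $a$.
\end{prop}

\begin{proof}
For each $H\in\calF$ the set $\bigcup_{c\in G/H}\Omega^c$ is Borel and invariant. By passing to direct summands, we may suppose that $E$ is concentrated on one of these sets. Put $A=H\cap P$ and $F_x=E(\Omega_x\cap\Omega^{xH})$ for $x\in G$. Then $U_gF_xU_g^*=F_{gx}$, and
\begin{equation}\label{eq-F}
\begin{aligned}
F_xE_y&=\begin{cases}F_{x\vee y}&\text{if $x\vee y<\infty$ and $x\vee y\in xH$}\\0&\text{otherwise,}\end{cases}\\
F_xF_y&=\begin{cases}F_xE_y&\text{if $xH=yH$}\\0&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
Indeed, if an ideal lies in $xH$ and contains $x$ and $y$, then it contains an element of $xH$ above $x\vee y$, and so $x\vee y\in xH$ by convexity. It follows from \eqref{eq-F} that $V_s=U_s|_{F_e\calH}$ is a covariant representation of $A$.

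An ideal which contains $e$ and lies in $c$ meets $c\cap P$. Hence $E_e=\bigvee_{x\in P}F_x$. Since $\hat a=E_e\hat aE_e$, it suffices to prove that $\|R\hat aR\|\leq\|a\|_r$ whenever $R=F_{x_1}\vee\dots\vee F_{x_k}$ with $x_i\in P$. Put
\[
R_i=F_{x_i}\prod_{j<i}(1-F_{x_j}),
\]
and define $L:(F_e\calH)^k\to\calH$ by $L(v_1,\dots,v_k)=\sum_iR_iU_{x_i}v_i$. Then $LL^*=\sum_iR_i=R$, and so $\|R\hat aR\|=\|L^*\hat aL\|$.

We compute the entries $U_{x_i}^*R_i\hat aR_jU_{x_j}$ of $L^*\hat aL$. By \eqref{eq-F}, $R_i$ is an integer combination of projections $F_x$ with $x\in x_iA$. Take $x\in x_iA$, $y\in x_jA$, $p\in P$ and $g\in G$. Again by \eqref{eq-F},
\[
F_xE_pU_gF_y=F_xE_pF_{gy}U_g
\]
is either $0$, or is $F_zU_g$ for an element $z\in xA\cap gyA$. In the second case $s=x_i^{-1}z$ and $t=x_j^{-1}g^{-1}z$ belong to $A$, and
\[
U_{x_i}^*F_zU_gU_{x_j}=U_sF_eU_t^*,
\]
which acts on $F_e\calH$ as $V_sV_t^*$. So there is a matrix $(a_{ij})$ of polynomials over $A$ such that $L^*\hat aL$ is its image under $w_sw_t^*\otimes b\mapsto V_sV_t^*\rho(b)$. Our computation of the $a_{ij}$ used only $a$, $H$ and the $x_i$, and not the system.

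Since $(H,A)$ is $B$-amenable, the representation given by $V$ and $\rho$ factors through $C_r^*(H,A)\otimes_{\min}B$. Thus $\|R\hat aR\|\leq\|(a_{ij})\|_r$, where the norm is taken in $M_k(C_r^*(H,A)\otimes_{\min}B)$.

Now repeat the computation in the regular system of $(G,P)$. This is allowed because $\dn z$ lies in $zH$. There $F_e$ is the projection onto $\ell^2(A)\otimes\calH_B$, and $V$ is the Toeplitz representation of $A$. So $\|(a_{ij})\|_r$ is the norm of a compression of $\hat a$ in the regular system, and is at most $\|a\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-control}]
By Lemmas~\ref{lem-dilation} and~\ref{lem-subgroup}, we only need to show that if every $(H,H\cap P)$ is $B$-amenable, then $\|\hat a\|\leq\|a\|_r$ in every system $(E,U,\rho)$.

For $x\in\xi$ put $m_n^{\xi,x}=x\cdot m_n^{x^{-1}\xi}$, and put $m_n^{\xi,x}=0$ if $x\notin\xi$. This measure is concentrated on ideals $\eta\in\Omega^\calF$ with $x\in\eta\subseteq\xi$, and
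\begin{equation}\label{eq-reiter}
\|m_n^{\xi,x}-m_n^{\xi,y}\|_1\to0\quad\text{whenever $x\leq y\in\xi$.}
\end{equation}

Fix $n$, and let $Z$ be the set of pairs $(\eta,\xi)$ such that $m_n^{\xi,x}(\eta)>0$ for some $x$. It is invariant for the diagonal action of $G$. It is also a countable disjoint union of graphs $\{(\psi_j(\xi),\xi):\xi\in Y_j\}$ of Borel maps $\psi_j:Y_j\to\Omega^\calF$. Put
\[
\calH'=\bigoplus_jE(Y_j)\calH\quad\text{and}\quad E'(Y)=\bigoplus_jE(\psi_j^{-1}(Y)),
\]
and let $\rho'$ act as $\rho$ on each summand. Suppose that $f$ is a Borel function on $Z$ with $\sup_\xi\sum_\eta|f(\eta,\xi)|^2<\infty$, and that $v\in\calH$. Let $f\otimes v\in\calH'$ be the vector whose $j$th component is $\big(\int_{Y_j}f(\psi_j(\xi),\xi)\,dE(\xi)\big)v$. These vectors span a dense subspace, and
\begin{equation}\label{eq-inner}
(f\otimes v\mid f'\otimes v')=(E(\varphi)v\mid v'),\quad\text{where }\varphi(\xi)=\sum_\eta f(\eta,\xi)\overline{f'(\eta,\xi)}.
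\end{equation}
Hence $U'_g(f\otimes v)=(g\cdot f)\otimes U_gv$ defines a unitary representation. The projection $E'(Y)$ multiplies $f$ by $1_Y(\eta)$. So $(E',U',\rho')$ is a system with $E'(\Omega^\calF)=1$. Write $\hat a_n$ for the operator which $a$ defines in this system. By Proposition~\ref{prop-cosets}, $\|\hat a_n\|\leq\|a\|_r$.

Put $f_n(\eta,\xi)=m_n^{\xi,e}(\eta)^{1/2}$, and define a contraction $J_n:\calH\to\calH'$ by $J_nv=f_n\otimes v$. It intertwines $\rho$ and $\rho'$. Let $p,q\in P$ and $g=pq^{-1}$. By \eqref{eq-inner},
\[
J_n^*E'_pU'_gJ_n=E(\varphi_n)U_g,\quad\text{where }\varphi_n(\xi)=\sum_{\eta\ni p}m_n^{\xi,e}(\eta)^{1/2}m_n^{\xi,g}(\eta)^{1/2}.
\]
We have $0\leq\varphi_n\leq1$. If $p\notin\xi$, then $\varphi_n(\xi)=0$, because only ideals $\eta\subseteq\xi$ contribute. If $p\in\xi$, then $m_n^{\xi,p}$ is a probability measure on ideals containing $p$, and the Cauchy--Schwarz inequality gives
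\[
|1-\varphi_n(\xi)|\leq\|m_n^{\xi,e}-m_n^{\xi,p}\|_1^{1/2}+\|m_n^{\xi,g}-m_n^{\xi,p}\|_1^{1/2}.
\]
Since $e\leq p$ and $g\leq p$, this tends to $0$ by \eqref{eq-reiter}. Thus $E(\varphi_n)\to E_p$ strongly. It follows that $J_n^*\hat a_nJ_n\to\hat a$ strongly, and so $\|\hat a\|\leq\|a\|_r$.
\end{proof}

\section{Garside families of entropy zero}

Let $(G,P)$ be quasi-lattice ordered. By a \emph{Garside family} we mean a set $S\subseteq P$ which contains $e$, generates $P$ as a monoid, and satisfies:
\begin{enumerate}
\item if $s,t\in S$ and $s\vee t<\infty$, then $s\vee t\in S$;
\item if $p,q\in P$ and $pq\in S$, then $q\in S$.
\end{enumerate}
For Noetherian $P$ this is the notion of \cite{Garside}. We impose no chain condition, and $S$ may be infinite. We write $S^n$ for the set of products of $n$ elements of $S$, with $S^0=\{e\}$. For an ideal $\xi$ and $x\in\xi$ put
\[
D^n_\xi(x)=\dn(xS^n\cap\xi).
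\]
This is the part of $\xi$ which can be reached from $x$ in $n$ moves. We will see in Lemma~\ref{lem-garside} that it is an ideal.

\begin{defn}
The \emph{entropy} of $S$ is $h(S)=\liminf_{n\to\infty}\frac1n\log N_S(n)$, where
\[
N_S(n)=\sup_{\xi\in\Omega_e}\big|\{D^n_\xi(y):y\in S^{2n}\cap\xi\}\big|.
\]
The \emph{bounded ideals} of $S$ are the $D^n_\xi(e)$ with $n\geq1$ and $\xi\in\Omega_e$.
\end{defn}

\begin{thm}\label{thm-entropy}
Let $(G,P)$ be a quasi-lattice ordered group with a Garside family $S$ of entropy zero. Let $\calF$ be a countable family of parabolic subgroups such that each bounded ideal of $S$ lies in a coset of a member of $\calF$. Then $(G,P)$ is controlled by $\calF$, and:
\begin{enumerate}
\item $(G,P)$ is amenable if and only if $(H,H\cap P)$ is amenable for every $H\in\calF$;
\item $C^*(G,P)$ is nuclear if and only if $C^*(H,H\cap P)$ is nuclear for every $H\in\calF$.
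\end{enumerate}
\end{thm}

We need two lemmas. The first says that the moves are monotone.

\begin{lemma}\label{lem-garside}
Let $S$ be a Garside family, and let $\xi$ be an ideal.
\begin{enumerate}
\item If $x\leq y$, $u\in S^n$ and $xu\vee y<\infty$, then $xu\vee y\in yS^n$.
\item If $u,v\in S^n$ and $u\vee v<\infty$, then $u\vee v\in S^n$. In particular, for $x\in\xi$ the set $xS^n\cap\xi$ is directed, and $D^n_\xi(x)$ is an ideal.
\item If $x\leq y\in\xi$, then $D^n_\xi(x)\subseteq D^n_\xi(y)$.
\item For $x\in\xi$ we have
\[
D^{m+n}_\xi(x)=\bigcup_{y\in xS^m\cap\xi}D^n_\xi(y)=\bigcup_{y\in D^m_\xi(x)}D^n_\xi(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s,t\in S$ and $s\vee t<\infty$, then the two axioms give $s\vee t\in tS$. So $xs\vee xt\in xtS$. Writing $y=xt_1\cdots t_k$ with $t_i\in S$ and applying this $k$ times proves the case $n=1$. For $u=s_1\cdots s_n$ put $y_i=xs_1\cdots s_i\vee y$. Then $y_0=y$, and $y_{i+1}=(xs_1\cdots s_i)s_{i+1}\vee y_i$ belongs to $y_iS$ by the case $n=1$.

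(2) We use induction on $n$. Write $u\in sS^{n-1}$ and $v\in tS^{n-1}$ with $s,t\in S$, and put $r=s\vee t\in S$. By (1), both $u\vee r$ and $v\vee r$ belong to $rS^{n-1}$. By the inductive hypothesis so does their least upper bound, which is $u\vee v$.

(3) If $xu\in xS^n\cap\xi$, then $xu\leq xu\vee y\in yS^n\cap\xi$ by (1).

(4) The first equality holds because $\xi$ is hereditary, and the second follows from (3).
\end{proof}

The sets $D^n_\xi(x)$ need not have largest elements, and may contain infinitely many elements above $x$. The next lemma extracts from them finite sets of ideals which interlace when the base point moves.

\begin{lemma}\label{lem-interlace}
Suppose that $N_S(n)<\infty$. For $\xi\in\Omega$, $x\in\xi$ and $0\leq j\leq n$ put
\[
I_j(\xi,x)=\{D_\xi^{2n-j}(y):y\in xS^{2j}\cap\xi\}.
\]
Then $|I_0(\xi,x)|=1$ and $|I_n(\xi,x)|\leq N_S(n)$. If $x'\in xS\cap\xi$ and $j<n$, then
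\[
I_j(\xi,x')\subseteq I_{j+1}(\xi,x)\quad\text{and}\quad I_j(\xi,x)\subseteq I_{j+1}(\xi,x').
\]
\end{lemma}

\begin{proof}
The statements about cardinalities follow from the identity $gD^m_\xi(y)=D^m_{g\xi}(gy)$.

Fix $j<n$ and put $m=2n-j-1$, so that $m\geq n$. Let $y\in xS^{2j+1}\cap\xi$. By Lemma~\ref{lem-garside}, $D_\xi^{m+1}(y)$ is the union of the increasing net of ideals $D_\xi^m(z)$ indexed by the directed set $yS\cap\xi$. Each such $z$ belongs to $xS^{2n}\cap\xi$, and $D^m_\xi(z)$ is determined by $D^n_\xi(z)$ by Lemma~\ref{lem-garside}(4). So the net takes at most $N_S(n)$ values, and therefore
\begin{equation}\label{eq-stable}
D_\xi^{m+1}(y)=D^m_\xi(z)\quad\text{for all sufficiently large $z\in yS\cap\xi$.}
\end{equation}

Suppose that $y\in x'S^{2j}\cap\xi$. Then \eqref{eq-stable} applies and $z\in xS^{2j+2}$, which gives the first inclusion. Next suppose that $y\in xS^{2j}\cap\xi$. By Lemma~\ref{lem-garside}(1), $x'\vee y\in yS\cap\xi$, and so we can take $z\geq x'$ in \eqref{eq-stable}. Since $z\in xS^{2j+1}$, Lemma~\ref{lem-garside}(1) also gives $z=z\vee x'\in x'S^{2j+1}\subseteq x'S^{2j+2}$. This gives the second inclusion.
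\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-entropy}]
Let $n$ run through a sequence along which $\frac1n\log N_S(n)$ is finite and tends to $0$. Write $u(I)$ for the uniform probability measure on a finite set $I$, and for $x\in\xi$ put
\[
m_n^{\xi,x}=\frac1n\sum_{j=0}^{n-1}u(I_j(\xi,x)).
\]
Then $m_n^{\xi,x}=x\cdot m_n^{x^{-1}\xi,e}$. We show that the families $m_n^\xi=m_n^{\xi,e}$ satisfy Definition~\ref{defn-control}. They are Borel, because the countably many maps $\xi\mapsto D^m_\xi(y)$ are Borel, as are the sets on which two of them agree. Each ideal in the support of $m_n^\xi$ has the form $D^m_\xi(y)=yD^m_{y^{-1}\xi}(e)$ with $y\in P\cap\xi$. So it contains $e$, is contained in $\xi$, and belongs to $\Omega^\calF$.

Let $x'\in xS\cap\xi$, and put $\alpha_j=\log|I_j(\xi,x)|$ and $\alpha_{-1}=0$. For nonempty finite sets $I\subseteq I'$ we have
\[
\|u(I)-u(I')\|_1=2\Big(1-\frac{|I|}{|I'|}\Big)\leq2\log\frac{|I'|}{|I|}.
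\]
By Lemma~\ref{lem-interlace}, $I_{j+1}(\xi,x)$ contains both $I_j(\xi,x)$ and $I_j(\xi,x')$, and $\log|I_j(\xi,x')|\geq\alpha_{j-1}$. Thus
\[
\|m_n^{\xi,x}-m_n^{\xi,x'}\|_1\leq\frac2n\sum_{j=0}^{n-1}\big((\alpha_{j+1}-\alpha_j)+(\alpha_{j+1}-\alpha_{j-1})\big)\leq\frac{6\log N_S(n)}{n}.
\]
For $p\in S^k\cap\xi$ we deduce that $\|m_n^{\xi,e}-m_n^{\xi,p}\|_1\leq6k\log N_S(n)/n\to0$. So $(G,P)$ is controlled by $\calF$. Now Theorem~\ref{thm-control} gives (1) when we take $B=\C$, and (2) when we let $B$ vary.
\end{proof}

\begin{cor}\label{cor-finite}
Let $(G,P)$ be a quasi-lattice ordered group with a finite Garside family $S$. Let $d(n)$ be the largest cardinality of an interval $[e,p]=\{x:e\leq x\leq p\}$ with $p\in S^n$. If $d(n)^{1/n}\to1$, then $C^*(G,P)$ is nuclear and $(G,P)$ is amenable.
\end{cor}

\begin{proof}
For $\xi\in\Omega_e$ the set $S^n\cap\xi$ is finite and directed, and so has a largest element. Thus the bounded ideals are principal and $N_S(n)\leq d(2n)$. Apply Theorem~\ref{thm-entropy} with $\calF=\{\{e\}\}$.
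\end{proof}

The hypotheses of the next corollary involve only the partial order. An \emph{atom} is a minimal element of $P\setminus\{e\}$. The hypothesis on atoms, which bounds the dimension of the order, is automatic when $P$ is finitely generated.

\begin{cor}\label{cor-distributive}
Let $(G,P)$ be a quasi-lattice ordered group in which every interval $[e,p]$ is a finite distributive lattice. Suppose that, for some $d$, no $d+1$ distinct atoms have a common upper bound. Then $C^*(G,P)$ is nuclear and $(G,P)$ is amenable.
\end{cor}

\begin{proof}
Let $S$ consist of $e$ and the least upper bounds of finite sets of atoms. It generates $P$ because the intervals are finite, and it is closed under $\vee$. If $pq\in S$, then $[e,pq]$ is a Boolean lattice of rank at most $d$. Hence $[p,pq]=p[e,q]$ is Boolean, and $q\in S$. So $S$ is a Garside family, and each of its elements is a product of at most $d$ atoms.

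Fix $p\in P$. By Birkhoff's theorem, $[e,p]$ is the lattice of hereditary subsets of a finite poset $J$. Given an antichain of size $k$ in $J$, remove it from the hereditary set which it generates. The resulting element of $[e,p]$ is covered by at least $k$ others, and translating gives $k$ atoms with a common upper bound. So $k\leq d$, and by Dilworth's theorem $J$ is a union of $d$ chains. A hereditary subset is determined by the sizes of its intersections with these chains, and the elements of $S^n\cap[e,p]$ correspond to subsets of size at most $dn$. Hence $|S^n\cap[e,p]|\leq(dn+1)^d$. Since ideals are directed, $|S^n\cap\xi|\leq(dn+1)^d$ for every $\xi\in\Omega_e$. So the bounded ideals are principal and $h(S)=0$, and Theorem~\ref{thm-entropy} applies with $\calF=\{\{e\}\}$.
\end{proof}

\begin{example}
Let $(G^*,P^*)$ be an HNN extension of $(G,P)$ as in \cite[Theorem~4.1]{HRT}, with height map $\theta:G^*\to\Z$. For $p,q\in P^*$ with $p\vee q<\infty$ we have $\theta(p\vee q)=\max\{\theta(p),\theta(q)\}$ \cite[Lemma~5.5]{HRT}. So $S=\{p\in P^*:\theta(p)\leq1\}$ is a Garside family, and for $y\in P^*\cap\xi$ we have
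\[
D^n_\xi(y)=\dn\{p\in P^*\cap\xi:\theta(p)\leq\theta(y)+n\}.
\]
Thus $N_S(n)\leq2n+1$. The bounded ideals lie in cosets of the parabolic subgroup $\ker\theta$, whose positive cone is $P$. So Theorem~\ref{thm-entropy} contains \cite[Theorem~5.1]{HRT}. Here it matters that we count ideals rather than divisors: in the Baumslag--Solitar monoid with relation $tx=x^2t$, the element $t^nx=x^{2^n}t^n$ has more than $2^n$ divisors.
\end{example}

\begin{example}
Some hypothesis on growth is needed in both corollaries. If $P$ generates $G$, every pair in $P$ has an upper bound, and $(G,P)$ is amenable, then $G$ is an amenable group \cite[Proposition~28]{CL}. So the braid groups on three or more strands are not amenable as quasi-lattice ordered groups, although they have finite Garside families. The same argument applies to Thompson's group $F$ with its usual positive monoid of binary forests, because $F$ is not amenable \cite{OpenAI,KL}. The intervals of this monoid are lattices of rooted subforests, and hence are finite and distributive. So the bound $d$ in Corollary~\ref{cor-distributive} cannot be omitted.
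\end{example}

\section{Maps which preserve least upper bounds}

Let $(G,P)$ and $(K,Q)$ be quasi-lattice ordered. We say that a homomorphism $\mu:G\to K$ \emph{preserves least upper bounds} if $\mu(P)\subseteq Q$ and $\mu(p\vee q)=\mu(p)\vee\mu(q)$ for all $p,q\in P$ with $p\vee q<\infty$. By left invariance, the identity then holds for any pair in $G$ which has both an upper and a lower bound. The kernel of such a map is parabolic. The controlled maps of \cite{LR,HRT,HNSY} all preserve least upper bounds, and each of those papers imposes further conditions on the fibres $\mu^{-1}(k)\cap P$.

\begin{thm}\label{thm-extension}
Suppose that $\mu:(G,P)\to(K,Q)$ preserves least upper bounds, and let $H=\ker\mu$. Suppose that $K$ is an amenable group or, more generally, that $C^*(K,Q)$ is nuclear. Then $(G,P)$ is controlled by $\{H\}$. In particular, $(G,P)$ is amenable if and only if $(H,H\cap P)$ is amenable, and $C^*(G,P)$ is nuclear if and only if $C^*(H,H\cap P)$ is nuclear.
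\end{thm}

\begin{proof}
There are finite sets $\Phi_n\subseteq K$ and Borel maps $\zeta\mapsto c_n^\zeta$, from the ideals of $K$ containing $e$ to the probability measures on $\Phi_n$, such that
\begin{equation}\label{eq-target}
\|c_n^\zeta-q\cdot c_n^{q^{-1}\zeta}\|_1\to0\quad\text{for all $q\in Q\cap\zeta$.}
\end{equation}
If $K$ is amenable, we can use the uniform measures on a F{\o}lner sequence. If $C^*(K,Q)$ is nuclear, then the Wiener--Hopf groupoid of $(K,Q)$ is amenable by \eqref{eq-Li}, and we normalise the compactly supported functions which witness this \cite[\S5.6]{BO}.

Fix $n$. Let $C$ be the finite set of all least upper bounds of nonempty subsets of $\Phi_n^{-1}$ that have an upper bound. For an ideal $\xi$ of $G$ and $k\in K$, put $\xi_k=\{y\in\xi:\mu(y)\in kC\}$. For $x\in\xi_k$, put
\[
\eta(k,\xi,x)=\dn\{y\in\xi_k:y\geq x\}.
\]
Since $\mu$ preserves least upper bounds, the set $\{y\in\xi_k:y\geq x\}$ is closed under $\vee$. So $\eta(k,\xi,x)$ is an ideal which contains $x$ and is contained in $\xi$. The image of this set under $\mu$ is finite and directed, and so has a largest element $l$. Then $\eta(k,\xi,x)$ lies in the coset $\mu^{-1}(l)$ of $H$. We also have
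\begin{equation}\label{eq-eta}
\begin{aligned}
g\cdot\eta(k,\xi,x)&=\eta(\mu(g)k,g\xi,gx)&&\text{for $g\in G$,}\\
\eta(k,\xi,x)&=\eta(k,\xi,x')&&\text{if $x\leq x'$ and $x,x'\in\xi_k$.}
\end{aligned}
\end{equation}
For the second identity, note that if $y\in\xi_k$ and $y\geq x$, then $y\vee x'\in\xi_k$.

For $\xi\in\Omega_e$, the set $\zeta=\dn\mu(\xi)$ is an ideal of $K$ containing $e$, and $e\in\xi_k$ for all $k\in\Phi_n$. So
\[
m_n^\xi=\sum_{k\in\Phi_n}c_n^\zeta(k)\,\delta_{\eta(k,\xi,e)}
\]
defines a Borel family which satisfies Definition~\ref{defn-control}(1). Let $p\in P\cap\xi$ and $q=\mu(p)$. By \eqref{eq-eta}, the measure $p\cdot m_n^{p^{-1}\xi}$ is the image of $q\cdot c_n^{q^{-1}\zeta}$ under $k\mapsto\eta(k,\xi,p)$, and $\eta(k,\xi,p)=\eta(k,\xi,e)$ for $k\in\Phi_n\cap q\Phi_n$. Hence
\[
\|m_n^\xi-p\cdot m_n^{p^{-1}\xi}\|_1\leq\|c_n^\zeta-q\cdot c_n^{q^{-1}\zeta}\|_1,
\]
which tends to $0$ by \eqref{eq-target}. The remaining assertions follow from Theorem~\ref{thm-control}.
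\end{proof}

\begin{cor}\label{cor-nuclear}
The algebra $C^*(G,P)$ is nuclear if and only if $(G,P)$ is controlled by the trivial subgroup.
\end{cor}

\begin{proof}
For necessity, apply Theorem~\ref{thm-extension} to the identity map. For sufficiency, apply Theorem~\ref{thm-control}.
\end{proof}

\section{Amalgamated free products and graph products}

Our last theorem concerns a situation in which there need be no useful homomorphism, and both factors may fail to be nuclear.

\begin{thm}\label{thm-amalgam}
Let $(G,P)$ be a quasi-lattice ordered group with $G=G_1*_{G_0}G_2$, and write $P_i=G_i\cap P$. Suppose that $P_1\cup P_2$ generates $P$, and that for $i=1,2$:
\begin{enumerate}
\item if $p,q\in P_i$ and $pq\in P_0$, then $p\in P_0$;
\item $G_0\cap P_iP_i^{-1}=P_0P_0^{-1}$.
\end{enumerate}
Then $(G,P)$ is amenable if and only if $(G_1,P_1)$ and $(G_2,P_2)$ are amenable, and $C^*(G,P)$ is nuclear if and only if $C^*(G_1,P_1)$ and $C^*(G_2,P_2)$ are nuclear.
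\end{thm}

We will apply Theorem~\ref{thm-entropy} to $S=P_1\cup P_2$. First we recall the normal form theorem \cite[\S IV.2]{LS}. Each $g\in G\setminus G_0$ is a \emph{reduced word} $a_1\cdots a_n$, with $a_k\in G_{i_k}\setminus G_0$ and $i_k\neq i_{k+1}$. The length $\ell(g)=n$, the indices $i_k$ and the cosets $a_1\cdots a_kG_0$ depend only on $g$. So do the cosets
\[
c_k(g)=a_1\cdots a_{k-1}G_{i_k}\quad\text{for $1\leq k\leq n$,}
\]
and $g\in c_n(g)$. We put $\ell(g)=0$ for $g\in G_0$. Observe that
\begin{equation}\label{eq-length}
y\in c_k(g)\ \Longrightarrow\ \ell(y^{-1}g)\leq\ell(g)-k+1.
\end{equation}

Suppose that a reduced word has all its letters in $S$, and multiply it on the right by $s\in S$. Either $s$ forms a new letter, or it is absorbed into the last letter, which by hypothesis (1) stays outside $G_0$. So every element of $P\setminus P_0$ is a reduced word with letters in $S$, and $S^n=\{p\in P:\ell(p)\leq n\}$ for $n\geq1$. Moreover, for $p,q\in P$,
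\begin{equation}\label{eq-prefix}
p\leq q\ \Longrightarrow\ \ell(p)\leq\ell(q)\text{ and }c_k(p)=c_k(q)\text{ for $k\leq\ell(p)$.}
\end{equation}

\begin{lemma}\label{lem-amalgam}
Under the hypotheses of Theorem~\ref{thm-amalgam}, $S$ is a Garside family and $G_1$ and $G_2$ are parabolic.
\end{lemma}

\begin{proof}
By \eqref{eq-prefix}, each $P_i$ is hereditary in $P$. So if $p,q\in P$ and $pq\in P_i$, then $p\in P_i$ and $q\in G_i\cap P=P_i$. It remains to consider least upper bounds.

We claim that $G_0\cap PP^{-1}=P_0P_0^{-1}$. Suppose that $gu=v$ with $g\in G_0$ and $u,v\in P$. We use induction on $n=\ell(u)=\ell(v)$, the case $n=0$ being trivial. For $n\geq1$, write $u=au'$ and $v=bv'$, where $a,b\in P_i$ are first letters and $u',v'\in P$ have length $n-1$. Then $h=b^{-1}ga$ belongs to $G_0$ and $hu'=v'$. By induction, $h=cd^{-1}$ with $c,d\in P_0$. So $g=(bc)(ad)^{-1}\in P_iP_i^{-1}$, and hypothesis (2) proves the claim.

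Now let $s,t\in S$ with $q=s\vee t<\infty$, and suppose that $\ell(q)\geq2$. We can build $q$ from $s$, and also from $t$, by multiplying on the right by elements of $S$. This gives two reduced words for $q$ with letters in $S$, whose first letters $s',t'\in P_i$ satisfy $s\leq s'$ and $t\leq t'$. Then $t'^{-1}s'\in G_0\cap PP^{-1}$, and so $s'd=t'c$ for some $c,d\in P_0$. This element of $P_i$ is an upper bound for $s$ and $t$, which contradicts $\ell(q)\geq2$. Hence $q\in S$, and $S$ is a Garside family.

Finally, suppose that $s,t\in P_i$. If one of them is outside $P_0$, then $q\in P_i$ by \eqref{eq-prefix}. If both are in $P_0$, then the claim, applied to $s^{-1}t$, gives them an upper bound in $P_0$, and so $q\in P_0$. Thus $G_i$ is parabolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-amalgam}]
Fix $\xi\in\Omega_e$. Since $\xi$ is directed, \eqref{eq-prefix} shows that the coset $c_k=c_k(p)$ is the same for all $p\in P\cap\xi$ with $\ell(p)\geq k$. For $m\geq1$ put $\xi_m=D^m_\xi(e)$. The elements of maximal length are cofinal in the directed set $S^m\cap\xi$, and they all belong to a single $c_k$ or to $G_0$. So $\xi_m$ lies in a coset of $G_1$ or $G_2$.

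To compute the entropy, let $n\geq1$, $y\in P\cap\xi$ and $k=\ell(y)$. Clearly $D^n_\xi(y)\subseteq\xi_{k+n}$. For $m\geq\max\{k,1\}$ we have $y\in S^m\cap\xi$, and so the elements $z\geq y$ are cofinal in $S^m\cap\xi$. If $k=0$, it follows that $D^n_\xi(y)=\xi_n$. Suppose that $k\geq1$. Then $y\in c_k$, and \eqref{eq-length} gives $\xi_{k+n-1}\subseteq D^n_\xi(y)$. If this inclusion is strict, then there is $u\in S^n$ with $yu\in\xi$ and $\ell(yu)=k+n$. In that case reduced words for $y$ and $u$ concatenate to a reduced word, and so $y\in c_{k+1}$. Now \eqref{eq-length} gives $D^n_\xi(y)=\xi_{k+n}$.

Thus for $y\in S^{2n}\cap\xi$ the ideal $D^n_\xi(y)$ is one of $\xi_n,\dots,\xi_{3n}$. So $N_S(n)\leq2n+1$, and Theorem~\ref{thm-entropy} applies with $\calF=\{G_1,G_2\}$.
\end{proof}

Let $\Gamma$ be a countable simple graph with a quasi-lattice ordered group $(G_v,P_v)$ at each vertex. The \emph{graph product} $G_\Gamma$ is the quotient of the free product of the $G_v$ in which the groups at adjacent vertices commute, and $P_\Gamma$ is the submonoid generated by the $P_v$. Crisp and Laca proved that $(G_\Gamma,P_\Gamma)$ is quasi-lattice ordered, and that it is amenable if every $G_v$ is an amenable group \cite{CL}.

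\begin{cor}\label{cor-graph}
The graph product $(G_\Gamma,P_\Gamma)$ is amenable if and only if $\big(\prod_{v\in C}G_v,\prod_{v\in C}P_v\big)$ is amenable for every finite clique $C$ of $\Gamma$. The algebra $C^*(G_\Gamma,P_\Gamma)$ is nuclear if and only if every $C^*(G_v,P_v)$ is nuclear.
\end{cor}

\begin{proof}
For a full subgraph $\Lambda$, killing the other vertex groups gives a retraction $r_\Lambda$ of $G_\Gamma$ onto $G_\Lambda$ which maps $P_\Gamma$ onto $P_\Lambda$. Hence $G_\Lambda\cap P_\Gamma=P_\Lambda$ and $G_\Lambda\cap P_\Gamma P_\Gamma^{-1}=P_\Lambda P_\Lambda^{-1}$. Since $P_v\cap P_v^{-1}=\{e\}$, an element $p\in P_\Gamma$ belongs to $P_\Lambda$ exactly when $r_{\{v\}}(p)=e$ for all $v\notin\Lambda$. So $P_\Lambda$ is hereditary. If $p,q\in P_\Lambda$ and $p\vee q<\infty$, then $p\vee q\leq r_\Lambda(p\vee q)$, and so $p\vee q\in P_\Lambda$. Thus $G_\Lambda$ is parabolic, and Lemma~\ref{lem-subgroup} gives necessity in both statements.

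For sufficiency, first suppose that $\Gamma$ is finite, and use induction on the number of vertices. If $\Gamma$ is complete, then the first statement is trivial, and the second follows by applying Theorem~\ref{thm-extension} to the projection onto one factor. Otherwise, choose distinct vertices $v,w$ which are not adjacent. Then
\[
G_\Gamma=G_{\Gamma\setminus\{v\}}*_{G_{\Gamma\setminus\{v,w\}}}G_{\Gamma\setminus\{w\}},
\]
and Theorem~\ref{thm-amalgam} applies by the previous paragraph.

For infinite $\Gamma$, each polynomial $a'$ over $P_\Gamma$ comes from a polynomial $a$ over $P_\Lambda$ for some finite $\Lambda$. Covariant representations of $P_\Gamma$ restrict to covariant representations of $P_\Lambda$, and so $\|a'\|_{\max}\leq\|a\|_{\max}$. Compressing to $\ell^2(P_\Lambda)$ gives $\|a\|_r\leq\|a'\|_r$. So $(G_\Gamma,P_\Gamma)$ is $B$-amenable whenever all these $(G_\Lambda,P_\Lambda)$ are.
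\end{proof}

\begin{example}
When $\Gamma$ has no edges, Corollary~\ref{cor-graph} says that a free product of quasi-lattice ordered groups is amenable if and only if each factor is amenable as a quasi-lattice ordered group. More generally, suppose that every $(G_v,P_v)$ is amenable, and that each edge of $\Gamma$ has an endpoint $v$ for which $C^*(G_v,P_v)$ is nuclear. Then each clique has at most one vertex whose algebra is not nuclear. Projecting onto the product over the other vertices and using Theorem~\ref{thm-extension}, we see that the product over each finite clique is amenable. So $(G_\Gamma,P_\Gamma)$ is amenable. The vertex monoids may be, for instance, monoids which embed in no amenable group, such as those constructed in \cite{DL} that are quasi-lattice ordered.
\end{example}

\end{document}
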